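# Cyclotomic Numbers of Bounded Height

Claude

*Autonomous unpublished manuscript*

### Loxton's theorem with denominators

# 0. Introduction

The easiest way to write down a cyclotomic number is to add roots of unity. The next easiest is to divide one such sum by another. With at most $C$ terms above and below the line, the absolute logarithmic Weil height $h$ is at most $\log C$, however large the field. One would like to know whether anything else has bounded height.

Geometry suggests that nothing else does. Adjoining roots of unity to $\mathbb F_p(x)$ extends the constants, and a rational function of bounded degree is described by boundedly many constants:

| Geometry | Arithmetic |
|---|---|
| $\mathbb F_p(x)\subset\overline{\mathbb F}_p(x)$ | $\mathbb Q\subset\mathbb Q(\mu_\infty)$ |
| degree | height |
| polynomial of bounded degree | cyclotomic integer with bounded conjugates |
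| rational function of bounded degree | cyclotomic number of bounded height |

The third line is understood. Loxton [Lo] proved that a cyclotomic integer whose conjugates are at most $B$ in absolute value is a sum of at most $C(B)$ roots of unity. The fourth line raises two problems.

**The problem of structure:** Is a number of bounded height a quotient of two bounded sums of roots of unity? Loxton's method does not apply, since such a number may have very large conjugates and a denominator of exponentially large norm.

**The problem of counting:** How many numbers of height at most $T$ lie in $\mathbb Q(\zeta_N)$? The general bound of Loher and Masser [LM] is exponential in the degree. For odd prime powers $N$, Harris and Yin [HY] bound the number of algebraic integers of height at most $T$ by $\exp O_T(N)$, and the number of cyclotomic units by $\exp O_{T,\epsilon}(N^{5/6+\epsilon})$. They give polynomial lower bounds, and speculate that the number of integers is in fact polynomial in $N$.

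We solve both problems for all prime powers $N$, and for most other $N$. Put $s(N)=\sum_{p\mid N}\frac{\log p}{p}$.

**Theorem A.** *For all $T,s\ge1$ there is $C=C(T,s)$ with the following property. If $s(N)\le s$, and $\alpha\in\mathbb Q(\zeta_N)$ has $h(\alpha)\le T$, then*
$$\alpha=\frac{\xi_1+\dots+\xi_a}{\eta_1+\dots+\eta_b},\qquad a,b\le C,$$
*with $\xi_i,\eta_i$ roots of unity in $\mathbb Q(\zeta_N)$.*

**Corollary B.** *If $s(N)\le s$, then $\mathbb Q(\zeta_N)$ has at most $(2N+1)^{2C(T,s)}$ elements of height at most $T$.*

For prime powers $s(N)<1$, so the corollary confirms the speculation of [HY], for all elements of the field. The mean value of $s(N)$ is less than $1/2$, so the integers with $s(N)>s$ have upper density at most $1/(2s)$. We have not removed the dependence on $s$, and the statement for all of $\mathbb Q(\mu_\infty)$ at once is not proved here. The constant $C$ is ineffective.

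Loxton's theorem has been applied to integral points by Dvornicich–Zannier [DZ] and Ji–Xie–Zhang [JXZ]. The use of Frobenius congruences for heights in abelian fields goes back to Amoroso–Dvornicich [AD], who treat heights near zero. We use the congruences at many primes together, and the divergence of $\sum\log p/p$ lets us reach any height. The ultraproduct below is a globally valued field in the sense of Ben Yaacov and Hrushovski. The expectation that commuting Frobenius lifts come from tori is Borger's [Bor]. The connection attached to a Frobenius lift is familiar from the work of Katz and Mochizuki. The rational slopes of §2.2 are in the spirit of Bieri and Groves, and the change of metric in Appendix A follows Szpiro–Ullmo–Zhang and Yuan.

The chapters are arranged as follows.

§1 We turn a sequence of counterexamples into one element $\alpha$ of a field with commuting automorphisms $\sigma_p$. The Frobenius congruences show that $\sigma_p$ multiplies degrees by about $p$.

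§2 We show that the conjugates of $\alpha$ have finite transcendence degree.

§3 We place $\alpha$ in a finitely generated field on which the $\sigma_p$ lift Frobenius. The main estimate is proved in Appendix A.

§4 We construct an invariant flat connection and show that its horizontal forms are algebraic.

§5 We integrate these forms to roots of unity, and prove Theorem A.

# Part I. Degrees

# 1. Polarizations

## 1.1 The field $F$

Suppose Theorem A fails for $T,s$. Choose $\alpha_n\in\mathbb Q(\zeta_{N_n})$ with $h(\alpha_n)\le T$ and $s(N_n)\le s$, such that the number of terms needed tends to infinity. Fix a non-principal ultrafilter; "almost all $n$" and $\lim_n$ refer to it. Let
$$F=\Big\{f=(f_n)\in\prod_n\mathbb Q(\zeta_{N_n})\ :\ h(f):=\lim_n h(f_n)<\infty\Big\},$$
where sequences agreeing for almost all $n$ are identified. This is a field, and $\alpha=(\alpha_n)\in F$. Its elements algebraic over $\mathbb Q$ are constant for almost all $n$. Until §5.2 we assume that $\alpha$ is transcendental.

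The *weight* of a set of primes is $\operatorname{wt}(I)=\sum_{p\in I}\log p/p$. Let $\mathcal P$ be the set of primes $p$ with $p\nmid N_n$ for almost all $n$. Its complement has weight at most $s$. We shall several times discard finitely many primes from $\mathcal P$.

For $m$ in the monoid $\langle\mathcal P\rangle$ generated by $\mathcal P$, the maps $\zeta_{N_n}\mapsto\zeta_{N_n}^m$ give commuting automorphisms $\sigma_m$ of $F$ which preserve $h$. Normalize $|p|_v=1/p$ for $v\mid p$, and give the places above $p$ total mass $1$. For $p\in\mathcal P$, $v\mid p$, and almost all $n$,
$$|\sigma_pf_n|_v=|f_n|_v,\qquad |f_n|_v\le1\ \Longrightarrow\ |\sigma_p^kf_n-f_n^{p^k}|_v\le1/p. \tag{1.1.1}$$
Since $p$ is unramified, the places $v\mid p$ with $|f_n|_v>1$ have mass at most $h(f_n)/\log p$.

## 1.2 Degrees

**Definition 1.2.1.** A *polarization* is a formal sum $\mathcal M=\sum d_i[z_i]$, with real $d_i>0$ and $z_i\in F$ not all algebraic over $\mathbb Q$. Its field is $\mathbb Q(\mathcal M)=\mathbb Q(z_1,z_2,\dots)$, and its *cost* is $|\mathcal M|=\sum d_i\max(1,h(z_i))$.

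Take a projective model over $\mathbb Q$ of a finite extension of $\mathbb Q(\mathcal M)$, on which the functions under discussion are morphisms to $\mathbb P^1$. Let $r$ be its dimension, and read $[g]$ as the polar divisor of $g$. Then $[g]$ is nef, $[g]^2$ is numerically zero, and $\mathcal M$ is nef and big. Put
$$\deg_{\mathcal M}g=r\,\frac{[g]\cdot\mathcal M^{r-1}}{\mathcal M^r}$$
if $g$ is algebraic over $\mathbb Q(\mathcal M)$, and $\deg_{\mathcal M}g=\infty$ otherwise. This is independent of the model. It is positive when $g$ is transcendental over $\mathbb Q$.

We use Siu's inequality $\operatorname{vol}(A-B)\ge A^r-rA^{r-1}B$ for nef $A,B$ ([La], 2.2.15 and 2.2.33; the proof is valid over any field).

**Lemma 1.2.2.**

(a) $d_i\deg_{\mathcal M}z_i\le1$.

(b) *For any polarization $\mathcal N$ and transcendental $g$,* $\ \deg_{\mathcal N}g\le\deg_{\mathcal M}g\cdot\sum_id_i\deg_{\mathcal N}z_i$.

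(c) *If $a=\deg_{\mathcal M}f$ and $b=\deg_{\mathcal M}g$ are finite and $t,t'\ge0$, then*
$$(\mathcal M+t[f]+t'[g])^r/\mathcal M^r=1+ta+t'b+tt'c,\qquad 0\le c\le2ab.$$

(d) *A finite family of elements $g$ with weights $d_g>0$, of transcendence degree $r\ge1$, contains a transcendence basis $B$ such that $\mathcal M=\sum_{g\in B}d_g[g]$ satisfies $d_g\deg_{\mathcal M}g\le r$ for every $g$ in the family.*

*Proof.* (a) The number $\mathcal M^r$ is affine in $d_i$ with non-negative coefficients, and $\deg_{\mathcal M}z_i$ is its logarithmic derivative.

(b) We may assume the right side is finite. By Siu's inequality $t\mathcal M-[g]$ is big for $t>\deg_{\mathcal M}g$. Pull it back to a model for $\mathcal N$ and intersect with the appropriate power of the nef class $\mathcal N$.

(c) The Hodge index theorem gives $([f][g]\mathcal M^{r-2})\,\mathcal M^r\le2([f]\mathcal M^{r-1})([g]\mathcal M^{r-1})$.

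(d) Choose $B$ with $\mathcal M^r$ maximal. Then $rd_g[g]\mathcal M^{r-1}$ is the sum of the $r$ volumes obtained by exchanging one element of $B$ for $g$. ∎

## 1.3 The exchange inequality

**Proposition 1.3.1.** *Let $g\in F$, $a=\deg_{\mathcal M}g\le\infty$, $d>0$ and $0<\theta\le\frac12$. For each $q$ in a finite set $I\subset\mathcal P$, let $g_q\in F$ have finite degree $b_q=\deg_{\mathcal M}g_q$. Suppose that either*

(i) $g_q=\sigma_qg$, *and put* $P_q=1/q$; *or*

(ii) $g=\sigma_q^kg_q$ *with* $k\ge1$, *and put* $P_q=q^k$.

*Then*
$$\sum_{q\in I}\theta d\min(1,P_q)\log q\left(\frac{da}{2(1+da)}-\Big(\frac12+\theta\Big)dP_qb_q-\frac{h(g)}{\log q}\right)\le|\mathcal M|+d\,h(g).$$
*For $a=\infty$ the first fraction is read as $1/2$.*

*Proof.* Adding $\eta[g_q]$ to $\mathcal M$ and letting $\eta\to0$, we may assume $g_q\in\mathbb Q(\mathcal M)$. By continuity we may take $d_i,d,\theta$ rational. Let $D$ be large and divisible. Among the monomials in $z_i,g$ of degrees at most $Dd_i$ and $Dd$, choose a basis $u_1,\dots,u_R$ of their $\mathbb Q$-span.

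Fix $q$. In case (i) put $U=g^q$, $Y=g_q$. In case (ii) put $U=g$, $Y=g_q^{q^k}$. Let $J=Dd\min(1,P_q)$ and $j_q=\theta J$. For $J/2<l\le J$, expand
$$U^l=U^{J/2-j_q}\big(Y+(U-Y)\big)^{l-J/2+j_q}$$
and drop the multiples of $(U-Y)^{j_q}$. This replaces $u_i$ by an element $u_i^{(q)}$ of the group $W_q$ generated by the monomials in $z_i,g,g_q$ of degrees at most
$$Dd_i,\qquad Dd/2+q,\qquad Dt_q,\quad\text{where }t_q=(\tfrac12+\theta)dP_q.$$

Let $R_q$ be the rank of $W_q$. By the Hilbert polynomial, $R_q/R$ is at most $o(1)$ plus the ratio of the volumes of $\mathcal M+\frac d2[g]+t_q[g_q]$ and $\mathcal M+d[g]$. Hence
$$R_q/R\le1-\frac{da}{2(1+da)}+t_qb_q+o(1). \tag{1.3.1}$$
For $a<\infty$ this is Lemma 1.2.2(c). For $a=\infty$ the ratio of volumes is $\frac12(1+t_qb_q)$.

The vectors $\lambda\in\mathbb Z^R$ with $\sum\lambda_iu_i^{(q)}\in q^{j_q}W_q$ for all $q\in I$ form a lattice of index at most $\prod q^{j_qR_q}$. By Minkowski's theorem it contains $\lambda\ne0$ with $\max|\lambda_i|\le\prod q^{j_qR_q/R}$. Put $u=\sum\lambda_iu_i\ne0$.

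Evaluate at almost any index $n$, and put
$$B_v=\max(1,|g|_v)^{Dd}\prod_i\max(1,|z_i|_v)^{Dd_i}.$$
We have $|u|_v\le B_v$ at finite places, and $|u|_v\le R\max|\lambda_i|\,B_v$ at infinite places. If $v\mid q$ and $|g|_v\le1$, then $|U-Y|_v\le1/q$ by (1.1.1), so $|u|_v\le q^{-j_q}B_v$. The product formula gives, in the limit over $n$,
$$\sum_qj_q\log q\Big(1-\frac{h(g)}{\log q}-\frac{R_q}R\Big)\le\log R+D\big(|\mathcal M|+d\,h(g)\big).$$
Divide by $D$, use (1.3.1), and let $D\to\infty$. ∎

**Corollary 1.3.2.** *For $0<\epsilon<1$ there is $S(\epsilon)$, depending only on $\epsilon$ and $T$, as follows. If $h(f)\le T$ and $0<a_0\le\min(\deg_{\mathcal M}f,\,1/|\mathcal M|)$, then the primes $q\in\mathcal P$ with*
$$\deg_{\mathcal M}(\sigma_qf)\le(1-\epsilon)\,q\,a_0$$
*have weight at most $S(\epsilon)$.*

*Proof.* Use case (i), with $g=f$, $\theta=\epsilon/4$ and $d=\epsilon/(4a_0)$. For these primes the bracket is at least $\epsilon^2/32-T/\log q$. The right side is at most $d(4/\epsilon+T)$. So those with $\log q\ge64T/\epsilon^2$ have weight at most $256\epsilon^{-3}(4/\epsilon+T)$. ∎

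**Corollary 1.3.3.** *Let $p\in\mathcal P$ with $\log p>24h(f)+16|\mathcal M|$. If $p^k\deg_{\mathcal M}f\le1/8$, then $\deg_{\mathcal M}(\sigma_p^kf)<1$.*

*Proof.* Use case (ii), with $I=\{p\}$, $g=\sigma_p^kf$, $g_p=f$, $d=1$ and $\theta=\frac12$. If $\deg_{\mathcal M}g\ge1$, we get $\frac1{16}\log p\le|\mathcal M|+\frac32h(f)$. ∎

# 2. Finite dimension

Discard from $\mathcal P$ the primes with $\log p\le24T+16$, and put $S=S(1/2)$.

## 2.1 Cheap polarizations

By Mertens' theorem there is $A_0$ such that $\mathcal P\cap[X/A_0,X]$ has weight greater than $S$ for all large $X$. Taking $X$ large, fix a finite set $\mathcal P_0\subset\mathcal P$ with
$$\operatorname{wt}(\mathcal P_0)>S,\qquad\sum_{q\in\mathcal P_0}2/q\le1/(2T).$$
Let $\Pi_j$ be the set of products of $j$ primes from $\mathcal P_0$, so that $\#\Pi_j\le(j+1)^{\#\mathcal P_0}$. Put $\mathcal N_j(f)=\sum_{m\in\Pi_j}[\sigma_mf]$.

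**Lemma 2.1.1.** *Let $f$ be transcendental, $h(f)\le T$, and $p\in\mathcal P$.*

(a) *If $\mathcal N$ contains $\mathcal N_j(f)$ as a summand, then $\deg_{\mathcal N}f\le2^{-j}$.*

(b) *If $|\mathcal M|\deg_{\mathcal M}f\le p^{-k}/8$, then $|\mathcal M|\deg_{\mathcal M}(\sigma_p^kf)<1$.*

(c) *We have $\deg_{\mathcal N_j(f)}(\sigma_p^kf)<1$ for some $j\le C_0k\log p$, where $C_0$ depends only on $T$ and $\mathcal P_0$.*

*Proof.* Let $\mathcal M=\sum_{q\in\mathcal P_0}\frac2q[\sigma_qf]$. Then $|\mathcal M|\le\frac12$ and $\deg_{\mathcal M}(\sigma_qf)\le q/2$ for all $q\in\mathcal P_0$. Corollary 1.3.2 with $a_0=1$ forces $\deg_{\mathcal M}f<1$. By Lemma 1.2.2(b), for every $\mathcal N$,
$$\deg_{\mathcal N}f\le\tfrac12\max_{q\in\mathcal P_0}\deg_{\mathcal N}(\sigma_qf).$$
Iterate this and use Lemma 1.2.2(a) to get (a). Part (b) is Corollary 1.3.3 for $\mathcal M/|\mathcal M|$. Part (c) follows from (a) and (b). ∎

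Let $E$ be the algebraic closure in $F$ of $\mathbb Q(\sigma_m\alpha:m\in\langle\mathcal P_0\rangle)$. By (c), $\sigma_p\alpha\in E$ for every $p\in\mathcal P$. Since the automorphisms commute, $\sigma_pE\subset E$.

## 2.2 The transcendence degree

**Theorem 2.2.1.** *The field $E$ has finite transcendence degree.*

*Proof.* We shall attach a rational slope to each prime and then contradict the maximality of the largest normalized slope.

*Step 1: a skew field.* Let $u=d\alpha\in\Omega_{F/\mathbb Q}$, and let $M$ be the $F$-span of the $\sigma_mu$, $m\in\langle\mathcal P\rangle$. It is already spanned by those with $m\in\langle\mathcal P_0\rangle$. We must show that $\dim_FM<\infty$.

Choose a maximal $Q\subset\mathcal P_0$ such that the $\sigma_mu$, $m\in\langle Q\rangle$, are linearly independent. The skew polynomial ring $F[X_q:q\in Q]$, with $X_qa=\sigma_q(a)X_q$, acts on $M$ through $X_q=\sigma_q$. It is a Noetherian domain, so it has a skew field of fractions $\mathbb D$.

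Let $M_{\mathbb D}$ be the localization of $M$; in it $u\ne0$. Each $\sigma_p$ acts on $\mathbb D$ through the coefficients, and semilinearly on $M_{\mathbb D}$. By maximality of $Q$, for each $q\in\mathcal P_0$ the vectors $\sigma_q^iu$ are dependent over $\mathbb D$. Hence $e=\dim_{\mathbb D}M_{\mathbb D}$ is finite. If $Q$ is empty we are done, so suppose $p_1\in Q$.

*Step 2: slopes.* The degree in $X_{p_1}$ extends to a function $\operatorname{ord}:\mathbb D^\times\to\mathbb Z$. It is additive on products, ultrametric, zero on $F^\times$, and invariant under each $\sigma_p$. On $M_{\mathbb D}$ let $\operatorname{ord}$ be the maximum over the coordinates in a fixed basis.

For $p\in\mathcal P$ take the shortest relation
$$\sigma_p^{l}u=\sum_{i<l}a_i\sigma_p^iu,\qquad l\le e,\quad a_i\in\mathbb D.$$
Some $a_i$ is non-zero, because $\sigma_p$ is an automorphism of $\Omega_{F/\mathbb Q}$ and $u$ is not torsion. Put
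$$\nu(p)=\max_i\frac{\operatorname{ord}a_i}{l-i}\in\frac1{e!}\mathbb Z,$$
and extend $\nu$ additively to $\langle\mathcal P\rangle$. Note that $\nu(p_1)=1$.

Give $\sum b_iZ^i\in\mathbb D[Z;\sigma_p]$ the size $\max(\operatorname{ord}b_i+i\nu(p))$. Call its *width* the difference between the largest and smallest indices attaining this maximum. By Gauss's lemma, size and width are additive on products. The polynomial $P=Z^l-\sum a_iZ^i$ has size $l\nu(p)$ and positive width.

Divide: $Z^k=Q_kP+R_k$. The remainder has size at most $k\nu(p)$. If its size were smaller, $Q_kP$ would have width zero, which is impossible. Hence
$$\operatorname{ord}(\sigma_p^ku)=k\nu(p)+O_p(1).$$
Reducing one prime at a time also gives $\operatorname{ord}(\sigma_mu)\le\nu(m)+O_I(1)$ for $m\in\langle I\rangle$ and $I$ finite.

Algebraic dependence implies linear dependence of differentials. So, for finite $\mathcal S\subset\langle I\rangle$,
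$$\sigma_p^k\alpha\text{ algebraic over }\mathbb Q(\sigma_m\alpha:m\in\mathcal S)\ \Longrightarrow\ k\nu(p)\le\max_{\mathcal S}\nu+O_{p,I}(1). \tag{2.2.1}$$
Together with Lemma 2.1.1(c), this shows that
$$\kappa=\sup_{p\in\mathcal P}\nu(p)/\log p$$
is finite. It is positive because $\nu(p_1)=1$.

*Step 3: rounding.* By the prime number theorem, the primes $q\in\mathcal P$ for which $e!\,\kappa\log q$ has fractional part at least $\frac12$ have infinite weight. For these primes,
$$\nu(q)\le\kappa(\log q-\eta),\qquad\eta=1/(2\,e!\,\kappa).$$
Define $\epsilon$ by $\log(1-\epsilon)=-\eta/2$. Choose a finite set $I$ of large such primes with $\operatorname{wt}(I)>S(\epsilon)$. Let $\omega$ be the additive function on $\langle I\rangle$ with $\omega(q)=\log q-\eta/2$. Then $\nu\le\vartheta\kappa\,\omega$ on $\langle I\rangle$ for some $0<\vartheta<1$.

For large $Y$ put
$$\mathcal S=\{m\in\langle I\rangle:\omega(m)\le Y+\max_I\omega\},\qquad\mathcal N=\sum_{m\in\mathcal S}\mathcal N_j(\sigma_m\alpha).$$
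The cost of $\mathcal N$ is polynomial in $Y$ and $j$. By Lemma 2.1.1(a) we can therefore take $j=O(\log Y)$ so that $\deg_{\mathcal N}(\sigma_m\alpha)\le1/|\mathcal N|$ for all $m\in\mathcal S$.

For each $m\in\mathcal S$, Corollary 1.3.2 gives $q\in I$ with
$$\deg_{\mathcal N}(\sigma_{mq}\alpha)>\exp(\omega(q))\deg_{\mathcal N}(\sigma_m\alpha).$$
Start at $m=1$ and continue until $\omega(m)$ first exceeds $Y$. This yields $|\mathcal N|\deg_{\mathcal N}\alpha\le\exp(-Y)$.

Now fix $p\in\mathcal P$ and take $Y=\log(8p^k)$. By Lemma 2.1.1(b), $\sigma_p^k\alpha$ is algebraic over $\mathbb Q(\mathcal N)$. By (2.2.1),
$$k\nu(p)\le\vartheta\kappa Y+O_p(\log Y).$$
Letting $k\to\infty$ gives $\nu(p)\le\vartheta\kappa\log p$ for every $p\in\mathcal P$. This contradicts the definition of $\kappa$. ∎

## 2.3 Transcendence bases

Fix a transcendence basis $x=(x_1,\dots,x_r)$ of $E$ among the $\sigma_m\alpha$, with $x_1=\alpha$. Every $\sigma_mx$ is again a transcendence basis. For a basis $z$ write
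$$[z]=\sum[z_i],\qquad\deg_z=\deg_{[z]},\qquad\deg_{\mathcal N}(z)=\sum\deg_{\mathcal N}z_i.$$
Lemma 1.2.2(b) becomes
$$\deg_{\mathcal N}g\le\deg_z(g)\deg_{\mathcal N}(z). \tag{2.3.1}$$

**Lemma 2.3.1.** *Let $I\subset\mathcal P$ be finite, with $\operatorname{wt}(I)>S$ and $\min I\ge2r^2T$.*

(a) *There is a basis $z$ among the $\sigma_qx_l$, $q\in I$, with $\deg_z(x)\le2r^3/\min I$.*

(b) *For every $\mathcal N$,* $\ \deg_{\mathcal N}(x)\le2r^3\max_{q\in I}\deg_{\mathcal N}(\sigma_qx)/q$.

*Proof.* Apply Lemma 1.2.2(d) to the $\sigma_qx_l$ with weights $1/q$. We get $\mathcal M=\sum[z_i]/q_i$ with $\deg_{\mathcal M}(\sigma_qx_l)\le rq$ and $|\mathcal M|\le1/(2r)$. Corollary 1.3.2 with $a_0=2r$ forces $\deg_{\mathcal M}x_l<2r$. Hence
$$\deg_{\mathcal N}(x)\le2r^2\sum_i\deg_{\mathcal N}(z_i)/q_i$$
for every $\mathcal N$. Both assertions follow. ∎

# 3. Frobenius lifts

## 3.1 Rationality

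Let $z$ be a transcendence basis of $E$, and $L_1$ a finite extension of $\mathbb Q(z)$. Consider the extensions $w$ to $L_1$ of the $p$-adic Gauss absolute value of $\mathbb Q(z)$. Give $w$ the mass $\mu_w=e_wf_w/[L_1:\mathbb Q(z)]$. These masses sum to $1$ and are compatible with enlarging $L_1$. The chordal distance
$$\operatorname{dist}_w(a,b)=\frac{|a-b|_w}{\max(1,|a|_w)\max(1,|b|_w)}$$
is an ultrametric.

**Proposition 3.1.1.** *Given $T',B\ge1$ and $0<\delta\le1/12$, there is $p_0=p_0(r,T',B,\delta)$ as follows. Suppose that $f\in E$ and the $z_i$ have height at most $T'$. Let $p\in\mathcal P$ satisfy $p\ge p_0$ and $p\deg_zf\le B$. Then:*

(a) $\sigma_pf\in\mathbb Q(z,f)$;

(b) *the $w$ with $\operatorname{dist}_w(\sigma_pf,f^p)>p^{-1/2}$ have mass at most $3\delta$.*

*Proof.* See Appendix A. ∎

**Theorem 3.1.2.** *There is a finitely generated field $L$, with $\mathbb Q(x)\subset L\subset E$, such that $\sigma_pL\subset L$ for all large $p\in\mathcal P$.*

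*Proof.* Let $L_X=\mathbb Q(x,\sigma_qx:q\in\mathcal P,\ q\le X)$. For large $X$, Lemma 2.3.1(a) gives a basis $z$ in $L_X$, of height at most $T$, with $\deg_z(x)\le2r^3A_0/X$.

Apply Proposition 3.1.1(a) with $B=4r^3A_0$. It gives $\sigma_px_i\in L_X$ for $p\in\mathcal P\cap(X,2X]$. So $L_{2X}=L_X$ for large $X$; call this field $L$.

It contains bases $z$ of height at most $T$ with $\deg_z(x)$ arbitrarily small. By (2.3.1), $\deg_zf$ is then arbitrarily small for each $f\in L$. Apply Proposition 3.1.1(a) to finitely many generators of $L$. ∎

Discard from $\mathcal P$ the finitely many exceptional primes. Let $K$ be the algebraic closure of $\mathbb Q$ in $L$.

## 3.2 An expanding map

**Proposition 3.2.1.** *For some $m\in\langle\mathcal P\rangle$, the map $\varphi=\sigma_m$ is trivial on $K$ and satisfies $\deg_{\varphi^kx}(x)\le2^{-k}$ for all $k\ge1$.*

*Proof.* We first need crude bounds. By (2.3.1), $\deg_x(\sigma_mx)$ is submultiplicative in $m$, so it is $\exp O(j)$ on $\Pi_j$. Lemmas 2.1.1(c) and 1.2.2(b) then give $\deg_x(\sigma_qx)\le q^{O(1)}$ for $q\in\mathcal P$.

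On a model of $L$, Siu's inequality now gives $[x]\cdot[\sigma_qx]^{r-1}\le q^{O(1)}$, while $[\sigma_qx]^r\ge1$. So also $\deg_{\sigma_qx}(x)\le q^{O(1)}$.

For any basis $z$ of $E$, put $G(m)=\log\deg_z(\sigma_mx)$. By (2.3.1),
$$|G(mq)-G(m)|\le C_1\log q, \tag{3.2.1}$$
with $C_1$ independent of $z,m,q$. Apply Lemma 2.3.1(b) to $\mathcal N=[\sigma_m^{-1}z]$. It shows that the primes $q\ge\max(4r^6,2r^2T)$ in $\mathcal P$ with $G(mq)-G(m)<\frac12\log q$ have weight at most $S$.

Fix a finite set $I\subset\mathcal P$ of primes above this bound, with $\operatorname{wt}(I)>(2C_1+1)S$. Pick $q\in I$ at random, with probability $\pi_q$ proportional to $1/q$. Then the mean of $G(mq)-G(m)$ is at least some $\beta>0$ independent of $m$ and $z$. For a product of $j$ independent such primes, the mean of $G$ is therefore at least $G(1)+\beta j$.

The exponents of this product differ in mean by $O(\sqrt j)$ from those of $m_j=\prod q^{\lfloor j\pi_q\rfloor}$. By (3.2.1), uniformly in $z$,
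$$G(m_j)\ge G(1)+\beta j-O(\sqrt j).$$
Take $z=\sigma_{m_j}x$, so that $G(m_j)=\log r$. For large $j$ we get $\deg_{\sigma_{m_j}x}(x)\le\frac12$. The bound for iterates follows from (2.3.1). Replace $m_j$ by a power acting trivially on $K$. ∎

## 3.3 Reduction modulo $p$

Choose an integer $M_0$ and a finitely generated ring $\mathcal O$ with fraction field $L$. We arrange that $\mathcal O$ is étale over $\mathbb Z[1/M_0][x]$ and has geometrically integral fibres over $\mathcal O_K[1/M_0]$. For a prime $\mathfrak p\nmid M_0$ of $K$ above $p$, the localization $\mathcal O_{\mathfrak p}$ at $\mathfrak p\mathcal O$ is a valuation ring with uniformizer $p$. Write $w_{\mathfrak p}$ for its absolute value and $k_{\mathfrak p}$ for its residue field.

**Theorem 3.3.1.** *For all large $p\in\mathcal P$ and all $\mathfrak p\mid p$, the map $\sigma_p$ preserves $\mathcal O_{\mathfrak p}$ and induces $f\mapsto f^p$ on $k_{\mathfrak p}$.*

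*Proof.* For a fixed basis $z$ in $L$ and large $p$, the extensions of the Gauss absolute value of $\mathbb Q(z)$ are exactly the $w_{\mathfrak p}$, $\mathfrak p\mid p$. Apply this to $x$ and to $\varphi x$. For large $p$, an absolute value $w$ is then one of the $w_{\mathfrak p}$ if and only if $w\circ\varphi$ is.

Consequently the same description holds for $z=\varphi^kx$, for all $k$ at once. Each $w_{\mathfrak p}$ has mass $[K_{\mathfrak p}:\mathbb Q_p]/[K:\mathbb Q]$.

Let $f$ run over generators of $\mathcal O$. Given $p$, Proposition 3.2.1 lets us choose $k$ with $p\deg_zf\le1$. Apply Proposition 3.1.1(b) with $3\delta<1/[K:\mathbb Q]$; its threshold $p_0$ does not depend on $k$. We get $\sigma_pf\in\mathcal O_{\mathfrak p}$ and $\sigma_pf\equiv f^p$ for every $\mathfrak p\mid p$. The congruence extends from the generators to $\mathcal O_{\mathfrak p}$. ∎

# Appendix A. Proof of Proposition 3.1.1

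Let $y=\sigma_pf$. Fix an integer $A\ge B/\delta$ and put $\mathcal M=A[z]$. Then $p\deg_{\mathcal M}f\le\delta$ and $|\mathcal M|\le ArT'$. For large $p$, Corollary 1.3.3 gives $\deg_{\mathcal M}y<1$.

Let $V$ be a normal projective model of $L_1=\mathbb Q(z,f,y)$ on which $z_i,f,y$ are morphisms. Our sequences define points $P_n\in V(\overline{\mathbb Q})$. Any proper closed subset of $V$ over $\mathbb Q$ is avoided by $P_n$ for almost all $n$.

## A.1 Heights

We use Zhang's adelic line bundles [Zh]. Call one *positive* if it is semipositive and some power is generated by sections of norm at most $1$ at all places. Intersection numbers of positive bundles, on $V$ or on subvarieties, are non-negative. For positive $\overline{\mathcal L}$ with $\mathcal L$ big, Zhang's inequality ([Zh], Theorem 1.10) gives
$$\overline{\mathcal L}^{\,r+1}\le(r+1)\,\mathcal L^r\lim_nh_{\overline{\mathcal L}}(P_n). \tag{A.1}$$
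It is stated there for ample $\mathcal L$. The big case follows by adding a small positive ample bundle, since the $P_n$ have bounded height.

Give $[g]$ the Green functions $\log^+|g|_v$. The bundle $\overline{\mathcal M}$ comes from $(\mathbb P^1)^r$. So $\overline{\mathcal M}^{\,r+1}=0$, and its measure at $p$ is $\mathcal M^r\sum_w\mu_w\delta_w$ (see [CL]). Put
$$h_z(g)=\overline{[g]}\cdot\overline{\mathcal M}^{\,r}/\mathcal M^r\ge0.$$
This is a Moriwaki height. It is unchanged by conjugation over $\mathbb Q(z)$.

For $g\ne g'$, compute $h_z(g)+h_z(g')$ with the section $g-g'$ of $[g]+[g']$. Its norm is at most $1$ at finite places and at most $2$ at infinity. Hence
$$-\sum_{w\mid p}\mu_w\log\operatorname{dist}_w(g,g')\le h_z(g)+h_z(g')+\log2. \tag{A.2}$$

## A.2 Sections

Let $W_D=H^0(V,D\mathcal M)$, and let $W_D^0$ consist of its elements with $|u|_w\le1$ for all $w\mid p$. In the characteristic polynomial of $u\in W_D^0$ over $\mathbb Q(z)$, the $k$-th coefficient lies in $\mathbb Z_{(p)}[z]$ and has degree at most $kAD$ in each variable. This has two consequences.

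First, at the points $P_n$ and all places $v\mid p$,
$$|u|_v\le\prod_i\max(1,|z_i|_v)^{AD}. \tag{A.3}$$
Second, $\bigoplus_DW_D^0$ is a finite module over $\bigoplus_D\mathbb Z_{(p)}[z]_{\le AD}$, by finiteness of integral closure. So the image of $W_D^0$ in $\mathcal O_w/p$ has dimension at most $(e_wf_w+o(1))(AD)^r$ over $\mathbb F_p$.

Let $U_D=\{u:\ u,\ uf^{pD}\in W_D^0\}$. It is a lattice in $H^0(V,D\mathcal M-pD[f])$. By Siu's inequality, for arbitrarily large $D$,
$$\operatorname{rank}U_D\ge(1-\delta-o(1))\,[L_1:\mathbb Q(z)]\,(AD)^r.$$
Let $\Sigma$ be the set of $w$ such that $|u|_w\max(1,|f|_w)^{pD}\le1/p$ for all $u\in U_D$. For $w\notin\Sigma$, map $u$ to $\mathcal O_w/p$ by $u$ if $|f|_w\le1$, and by $uf^{pD}$ otherwise. Together these maps are injective on $U_D/pU_D$. Comparing dimensions, we can fix $D\ge4$ so that $\Sigma$ has mass at most $2\delta$.

## A.3 The twisted metric

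Let $\mathcal L=\mathcal M+[y]$, with its usual Green functions $g_v$. For $u$ in a basis of $U_D$, the function $u(y-f^p)^D/p^D$ is a section of $D\mathcal L$. Replace $g_p$ by
$$g_p+\gamma=\max\Big(g_p,\ \max_u\tfrac1D\log\big|u(y-f^p)^D/p^D\big|\Big),\qquad\gamma\ge0.$$
The resulting bundle $\overline{\mathcal L}$ is positive.

At the points $P_n$ and all places $v\mid p$, (1.1.1) gives
$$|y-f^p|_v\le p^{-1}\max(1,|f|_v)^p\max(1,|y|_v).$$
(If $|f|_v>1$, use $|y|_v=|f|_v\ge p$.) Together with (A.3) for $u$ and $uf^{pD}$, this shows that $\gamma$ vanishes at these points. So the twist does not change their heights.

Apply (A.1) to $\overline{\mathcal M}+\overline{\mathcal L}$. We have $(\mathcal M+\mathcal L)^r\le2^{r+1}\mathcal M^r$ and $(\overline{\mathcal M}+\overline{\mathcal L})^{r+1}\ge(r+1)\overline{\mathcal L}\cdot\overline{\mathcal M}^{\,r}$. Therefore
$$h_z(y)+\sum_w\mu_w\gamma(w)=\frac{\overline{\mathcal L}\cdot\overline{\mathcal M}^{\,r}}{\mathcal M^r}\le C_2:=2^{r+1}(2Ar+1)T'. \tag{A.4}$$
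For $w\notin\Sigma$ we have $\gamma(w)\ge\log\big(p\operatorname{dist}_w(y,f^p)\big)-\frac1D\log p$. So the $w\notin\Sigma$ with $\operatorname{dist}_w(y,f^p)>p^{-1/2}$ have mass at most $4C_2/\log p$. For large $p$ this is at most $\delta$, proving (b).

Finally, suppose $y$ has a conjugate $y'\ne y$ over $\mathbb Q(z,f)$. Assertion (b) holds for $y'$ as well. In a normal closure, the $w$ with $\operatorname{dist}_w(y,y')\le p^{-1/2}$ then have mass at least $1-6\delta\ge\frac12$. By (A.2) and (A.4),
$$\tfrac14\log p\le2C_2+\log2.$$
This fails for large $p$, proving (a). ∎

# Part II. The torus

# 4. The flat connection

Discard from $\mathcal P$ the primes excluded by Theorem 3.3.1. From now on $V$ is a smooth projective model of $L$ over $K$.

## 4.1 The connection modulo $p$

Let $p\in\mathcal P$ and $\mathfrak p\mid p$, and write $\sigma_px_i=x_i^p+p\delta_i$. Then $\sigma_p/p$ induces a $p$-linear map $\Theta$ on $\Omega_{k_{\mathfrak p}}$, with
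$$\eta_i:=\Theta(dx_i)=x_i^{p-1}dx_i+d\delta_i.$$
The form $\eta_1\wedge\dots\wedge\eta_r$ differs by an exact form from $\bigwedge x_i^{p-1}dx_i$, which is not exact. So the $\eta_i$ are a basis. Equivalently:
$$\text{the Jacobian matrix of }\sigma_p\text{ lies in }p\cdot GL_r(\mathcal O_{\mathfrak p}). \tag{4.1.1}$$

Let $\nabla_{\mathfrak p}$ be the connection on $\Omega_{k_{\mathfrak p}}$ for which the $\eta_i$ are horizontal. It is flat and has zero $p$-curvature. It is symmetric because the $\eta_i$ are closed. Its horizontal forms are exactly the image of $\Theta$.

Fix $\sigma_m$ trivial on $K$. For large $p$ it preserves $\mathcal O_{\mathfrak p}$ and has invertible Jacobian there. It commutes with $\Theta$, so it preserves $\nabla_{\mathfrak p}$.

## 4.2 The connection in characteristic zero

**Proposition 4.2.1.** *There is a flat symmetric connection $\nabla$ on $\Omega_{L/K}$ which reduces to $\nabla_{\mathfrak p}$ for all but finitely many $\mathfrak p$ above $\mathcal P$. It is invariant under every $\sigma_m$ trivial on $K$.*

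*Proof.* Write $\nabla_{\mathfrak p}dx_i=\sum\Gamma^i_{ab}\,dx_a\otimes dx_b$. Let $H$ be the hyperplane class of the rational map $(1:\Gamma^i_{ab})$, on a model of $k_{\mathfrak p}$ where it is a morphism. Define $\deg_xH$ as in §1.2.

Invariance under $\varphi$ expresses the $\varphi(\Gamma^i_{ab})$ as affine functions of the $\Gamma^i_{ab}$. The coefficients are reductions of fixed elements of $L$, namely derivatives of $\varphi x$ and entries of its inverse Jacobian. Hence
$$\deg_x(\varphi^*H)\le\deg_xH+C_3,$$
with $C_3$ independent of $\mathfrak p$. The proof of (2.3.1) applies to nef classes over any field. Also, $\deg_{\varphi x}(x)$ is unchanged by reduction at almost all primes. Thus
$$\deg_xH=\deg_{\varphi x}(\varphi^*H)\le\tfrac12\deg_x(\varphi^*H)\le\tfrac12(\deg_xH+C_3).$$
So the $\Gamma^i_{ab}$ have bounded degree. Their coordinates in a fixed basis of $L/K(x)$ are traces against the dual basis, hence rational functions of $x$ of bounded degree.

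Take a non-principal ultraproduct $\mathbb K\supset K$ of the fields $\mathcal O_K/\mathfrak p$. The $\nabla_{\mathfrak p}$ define a connection over $\mathbb K(V)$. It is flat, symmetric, and invariant under the $\sigma_m$ trivial on $K$.

We claim that it is unique, over any extension field $\mathbb K$ of $K$. Choose $\ell\in\mathcal P$ completely split in $K$, and $\mathfrak l\mid\ell$. Extend $\mathfrak l$ to a valuation of $\mathbb K$, and then to the Gauss valuation of $\mathbb K(V)$ defined by $\mathcal O$. The map $\sigma_\ell$ preserves this valuation. By (4.1.1) it multiplies norms on $\Omega$ by $|\ell|$, and norms on $\Omega\otimes\Omega$ by $|\ell|^2$.

The difference of two invariant connections is a linear map $\tau:\Omega\to\Omega\otimes\Omega$ commuting with $\sigma_\ell$. So $|\ell|\,\|\tau\|=|\ell|^2\|\tau\|$, and $\tau=0$.

By uniqueness our connection is fixed by $\operatorname{Aut}(\overline{\mathbb K}/K)$, hence defined over $L$. It is also independent of the ultrafilter. Therefore it reduces to $\nabla_{\mathfrak p}$ for all but finitely many $\mathfrak p$. ∎

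## 4.3 Horizontal forms

We use two published theorems.

**Dinh–Nguyên–Truong** ([DNT], Theorem 1.1). Suppose that the dynamical degrees of a dominant rational self-map of a smooth complex projective $r$-fold satisfy $\lambda_r>\lambda_{r-1}$. Then its repelling periodic points equidistribute to a measure which gives no mass to proper subvarieties. In particular they are Zariski dense.

**Bost** ([Bos], Theorem 3.4 and Proposition 3.9). Consider an algebraic foliation of a smooth variety $X$ over a number field, and its leaf through a rational point. Its size $\varrho_{\mathfrak p}$ at each finite prime is positive. We have $\log(1/\varrho_{\mathfrak p})=O(\log p/p)$ in general, and $\log(1/\varrho_{\mathfrak p})=O(\log p/p^2)$ where the reduced foliation is closed under $p$-th powers. The leaf is algebraic under the following two conditions:

- $\sum_{\mathfrak p}\log(1/\varrho_{\mathfrak p})<\infty$;
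- at one complex place, there is a holomorphic map to $X(\mathbb C)$, from the complement of a proper analytic subset of $\mathbb C^r$, which takes a germ biholomorphically onto the germ of the leaf.

**Proposition 4.3.1.** *The connection $\nabla$ has a basis of horizontal forms over a finite extension of $L$.*

*Proof.* Regard $\varphi$ as a rational self-map of $V$ over $\mathbb C$. Proposition 3.2.1 gives $\lambda_{r-1}\le\lambda_r/2$. Choose a repelling fixed point $P$ of an iterate $\varphi^k$, at which $x$ is a coordinate system and $\nabla$ is regular. As an isolated fixed point, $P$ is algebraic.

Since $\nabla$ is flat and symmetric, there are analytic coordinates $\xi$ centred at $P$ with $d\xi_i$ horizontal. Invariance gives $\xi\circ\varphi^k=A\xi$, with $A$ an expanding matrix. Let $\psi=\xi^{-1}$. For $f\in L$, the identities
$$(f\circ\psi)(\xi)=\big((\varphi^{kj}f)\circ\psi\big)(A^{-j}\xi),\qquad j\ge0,$$
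continue $f\circ\psi$ meromorphically to $\mathbb C^r$. The matrix of the horizontal frame $d\xi$ in the basis $dx$ is the inverse Jacobian of $x\circ\psi$. So it too is meromorphic on $\mathbb C^r$.

This verifies Bost's second condition for the horizontal foliation of the frame bundle. The first holds because the $p$-curvature vanishes outside a set of primes of finite weight. Hence the horizontal frame is algebraic. ∎

# 5. Roots of unity

## 5.1 Multiplicative coordinates

Let $W$ be the $\overline{\mathbb Q}$-space of horizontal forms over $\overline L$. It has dimension $r$, and its elements are closed. Their coefficients generate a finite Galois extension $L'$ of $L\overline{\mathbb Q}$, with group $G$. Take a smooth projective $G$-equivariant model $V'\to V_{\overline{\mathbb Q}}$.

Fix a number field containing $K$ over which these data, a basis of $W$, and the Albanese map of $V'$ are defined. Choose $\ell\in\mathcal P$ completely split in it, and large enough for all these data to have good reduction. This is possible because the split primes have infinite weight.

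Extend $\sigma_\ell$ to a $\overline{\mathbb Q}$-linear endomorphism $\sigma$ of $\overline L$. It preserves $\nabla$, hence $W$, hence $L'$.

**Theorem 5.1.1.** *There are $t_1,\dots,t_b\in L'^\times$, generating a subfield of transcendence degree $r$ over $\overline{\mathbb Q}$, such that*
$$\sigma t_i=\prod_jt_j^{B_{ij}}.$$
*Here $B$ is an invertible rational matrix with integer entries, and no eigenvalue of $B$ is a root of unity.*

*Proof.* Let $\lambda\mid\ell$ be a place of $\overline{\mathbb Q}$. The corresponding Gauss valuation of $L\overline{\mathbb Q}$ extends uniquely to $L'$, so $\sigma$ preserves it. By (4.1.1), the eigenvalues of $\sigma$ on $W$ have $|\mu|_\lambda=1/\ell$. Thus $\sigma$ is annihilated on $W$ by a polynomial $P\in\mathbb Q[X]$ all of whose roots satisfy
$$|\mu|_\lambda=1/\ell\quad\text{for every }\lambda\mid\ell. \tag{5.1.1}$$

Modulo $\lambda$, the map $\sigma$ agrees with the relative Frobenius on the function field of $V$. On that of $V'$ it is therefore Frobenius composed with an element of $G$. Since $G$ is defined over $\mathbb F_\ell$, the power $\sigma^{\#G}$ reduces to the same power of Frobenius. The same then holds on the Albanese variety.

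Let $P_1$ be the characteristic polynomial of $\sigma$ on $H^1(V',\mathbb Q)$. By Weil's theorem, its roots are algebraic integers all of whose conjugates have modulus $\sqrt\ell$. None satisfies (5.1.1): otherwise $\mu/\ell$ would be a non-zero algebraic integer with all conjugates inside the unit disc. So $P$ and $P_1$ are coprime.

Let $\operatorname{Div}^0$ be the group of algebraically trivial divisors on $V'$. This group is a birational invariant, so $\sigma$ acts on it. Put
$$R=\ker\big(P(\sigma)\text{ on }\operatorname{Div}^0\otimes\mathbb Q\big).$$
Since $P_1(\sigma)$ kills $\operatorname{Pic}^0(V')$, the image of $R$ in $\operatorname{Pic}^0(V')\otimes\mathbb Q$ is zero. So we may regard $R$ as a subspace of $(L'^\times/\overline{\mathbb Q}^\times)\otimes\mathbb Q$.

The residue divisor of a closed rational $1$-form lies in $\operatorname{Div}^0\otimes\overline{\mathbb Q}$, and taking residues commutes with $\sigma$. Hence for $\omega\in W$ there is $\omega'\in\overline{\mathbb Q}\cdot d\log R$ with the same residues. The form $\omega-\omega'$ has no residues, so it defines a class in $H^1(V',\mathbb C)$. This class is killed by both $P(\sigma)$ and $P_1(\sigma)$, so it is zero.

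Thus $\omega-\omega'=dg$ with $g\in L'$, and $P(\sigma)g$ is constant. The span of $1$ and the $\sigma^ig$ is finite-dimensional. On it $\sigma$ is an isometry for the Gauss valuation, so its eigenvalues are units at $\lambda$. By (5.1.1), $g$ is constant. We conclude that
$$W\subset\overline{\mathbb Q}\cdot d\log R_0$$
for a finite-dimensional $\sigma$-stable subspace $R_0\subset R$.

The elements of $L'^\times/\overline{\mathbb Q}^\times$ lying in $R_0$ form a $\sigma$-stable lattice. Let $t_1,\dots,t_b$ represent a basis. Their logarithmic differentials span $\Omega_{L'/\overline{\mathbb Q}}$, so they have transcendence degree $r$.

We have $\sigma t=c\cdot t^B$ with $c$ constant. The eigenvalues of $B$ are roots of $P$, so none is zero or a root of unity. Since $B-1$ is an isogeny of the torus, we can rescale $t$ to make $c=1$. ∎

## 5.2 Proof of Theorem A

*Step 1: an equation for $\alpha_n$.* The element $\alpha$ is algebraic over $\mathbb Q(t)$. Choose $\Phi\in\mathbb Z[t,Y]$ with $\Phi(t,\alpha)=0$, whose leading coefficient $\Phi_0(t)$ in $Y$ is non-zero in $L'$.

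Choose a dense open $U\subset V$ over $K$, with inverse image $U'\subset V'$, such that:

- $U'\to U_{\overline{\mathbb Q}}$ is finite;
- $\alpha$ is regular on $U$, and the maps defined by $\sigma$ are regular on $U$ and $U'$;
- the $t_i$ and $\Phi_0(t)$ are units on $U'$.

The inclusion $L\subset F$ gives points $P_n\in V(\overline{\mathbb Q})$, which lie in $U$ for almost all $n$. The self-map of $V$ defined by $\sigma_\ell$ takes $P_n$ to its conjugate $\sigma_\ell P_n$ over $K$. So $P_n$ is periodic and its whole orbit lies in $U$.

A point $P_n'\in U'$ above $P_n$ therefore has a finite forward orbit in $U'$. Thus $\tau_n=t(P_n')$ is preperiodic for $t\mapsto t^B$, and its coordinates are roots of unity. For almost all $n$,
$$\Phi(\tau_n,\alpha_n)=0,\qquad\Phi_0(\tau_n)\ne0. \tag{5.2.1}$$
If $\alpha$ is algebraic over $\mathbb Q$, the case we set aside in §1.1, then (5.2.1) holds with $\Phi$ its minimal polynomial over $\mathbb Z$.

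*Step 2: Loxton's theorem.* By (5.2.1), $\Phi_0(\tau_n)\alpha_n$ is a cyclotomic integer whose conjugates are bounded independently of $n$. By Loxton's theorem it is a sum of boundedly many roots of unity. So is $\Phi_0(\tau_n)$.

*Step 3: descent.* It remains to move these roots of unity into $\mathbb Q(\zeta_{N_n})$. Work in a larger cyclotomic field containing them. Multiply both sums by a root of unity so that the denominator has non-zero trace to $\mathbb Q(\zeta_{N_n})$, and take traces. The trace of a root of unity is a rational multiple of a root of unity. We obtain
$$\alpha_n\sum a_i\eta_i=\sum b_i\xi_i,\qquad\sum a_i\eta_i\ne0,$$
with boundedly many terms, rational $a_i,b_i$, and roots of unity $\eta_i,\xi_i\in\mathbb Q(\zeta_{N_n})$. We may assume that the $\eta_i$ are linearly independent over $\mathbb Q$, and likewise the $\xi_i$.

Take a minimal dependent subfamily of the numbers $\alpha_n\eta_i,\xi_i$. The coefficients of its relation are proportional to minors of a matrix of conjugates of these numbers. They therefore have bounded height, and can be taken to be bounded integers. By our independence assumption, the coefficient of $\alpha_n$ in this relation is non-zero.

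This writes $\alpha_n$ in the required form with boundedly many terms, for almost all $n$. That contradicts the choice of the $\alpha_n$. ∎

Corollary B follows, since $\mathbb Q(\zeta_N)$ contains at most $2N$ roots of unity. ∎
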